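# DoF Regions of MIMO Broadcast Channels with Imperfect CSIT: Beyond Two Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Multiple-Input-Multiple-Output (MIMO) Broadcast Channel (BC) in which the error of the Channel State Information at the Transmitter (CSIT) decays as a power of the signal-to-noise ratio. For two receivers, Hao, Rassouli and Clerckx found an achievable Degrees-of-Freedom (DoF) region, which Davoodi and Jafar later proved optimal. We determine the DoF region for three receivers, for every antenna configuration and all CSIT qualities. It is a polytope, achieved by Rate-Splitting (RS) with one additional aligned stream. For any number of receivers, we characterize the region through the cone of entropy functions when the transmitter has at least as many antennas as all receivers together. In this regime, we evaluate the sum DoF for equal CSIT qualities. Finally, with $M\ge2$ transmit antennas, $K$ independently fading single-antenna receivers and CSIT quality $\alpha\in(0,1)$, the sum DoF is $M-\Theta(K^{-1/(\lceil1/\alpha\rceil-1)})$, whereas conventional RS achieves $1+(M-1)\alpha$. All converses follow from one outer bound, valid for any numbers of receivers and antennas.

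## I. Introduction

With imperfect CSIT, Zero-Forcing (ZF) attenuates interference without removing it. RS handles the remainder by letting the receivers decode part of each other's messages [5]. Hao, Rassouli and Clerckx [1] designed a space-time RS scheme for the two-receiver MIMO BC with arbitrary antenna numbers, and proved it optimal in some regimes. Davoodi and Jafar [4] proved it optimal in the remaining ones, using aligned image sets [2] and sum-set inequalities [3].

Beyond two receivers, the DoF region is known when the receivers have one antenna each and do not outnumber the transmit antennas [6]. It is also known for an overloaded Multiple-Input-Single-Output (MISO) BC in which $M$ receivers share one CSIT quality and the others provide no CSIT [7], [8]. To our knowledge, the three-receiver problem was open, even for two transmit antennas, single-antenna receivers and equal CSIT qualities.

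Our first contribution is an outer bound for the general $K$-receiver MIMO BC. It shows that every reliable code behaves as if each receiver had, in each slot, a definite interference floor and decoded everything above it.

Second, we match this bound for three receivers with no restriction on the antenna numbers or CSIT qualities. We also match it for every $K$ when the transmitter has enough antennas.

Third, we find the exact order at which the sum DoF of the overloaded MISO BC approaches its perfect-CSIT value as $K$ grows.

Section II gives the model, and Section III reviews the two-receiver solution. Section IV states the results, and Sections V and VI present the schemes. Section VII lists what remains open. The decoding analysis and the converses are in the appendices.

*Notations:* We write $[K]=\{1,\dots,K\}$, $d(S)=\sum_{k\in S}d_k$ and $(a)^+=\max\{a,0\}$. Logarithms are binary. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|$, and $\lfloor\cdot\rfloor$ acts on real and imaginary parts. The letter $C$ and the $O(\cdot)$ notation refer to constants independent of the power $P$ and the block length $n$.

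## II. System Model

The transmitter has $M$ antennas and receiver $k$ (Rx$k$) has $N_k$. In slot $t$,

$$
y_k(t)=H_k(t)x(t)+z_k(t),\qquad H_k(t)=\hat H_k(t)+P^{-\alpha_k/2}G_k(t), \tag{1}
$$

where $H_k(t)\in\mathbb C^{N_k\times M}$, the noise is white with law $\mathcal{CN}(0,I)$, and $\alpha_k\in[0,1]$ is the CSIT quality. All terminals know the estimates, and Rx$k$ also knows $H_k$. We write all formulas for $N_k\le M$. If a receiver has more than $M$ antennas, its $N_k$ is to be read as $M$ (see Appendix B).

The laws of the estimates and errors do not depend on $P$, and satisfy two conditions.

1. The tuples $(\hat H_k(t))_{k\in[K]}$ are i.i.d. over $t$, have finite second moments, and are almost surely in general position. This means that their kernels, and the finitely many sums and intersections of kernels used below, have their generic dimensions. Any joint density qualifies, and so does a generic constant tuple.
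2. The errors are i.i.d. over $t$ and independent of the estimates. Each $G_k(t)$ has a density at most $Ce^{-\|G\|/C}$. This covers Gaussian errors, and bounded errors with bounded density. Unlike [2], [4], we do not consider errors with memory.

The messages $W_1,\dots,W_K$ are independent and uniform. The input is a function of the messages and the estimates, with $\frac1n\sum_t\mathbb E|x(t)|^2\le P$. Rates are achievable if the average error probability vanishes as $n\to\infty$. The DoF region $\mathcal D$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k/\log P$. The sum DoF is $d_\Sigma=\max_{d\in\mathcal D}d([K])$.

## III. Prior Art

The scheme of [1] superposes a common stream on private streams, and alternates between two kinds of slot. In the first, the residual interference is at noise level at both receivers. In the second, the receiver with more antennas is served at full power, and the other suffers interference of power $P^{1-\alpha_1}$. The common stream is decoded jointly over both kinds.

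Two difficulties arise with more receivers.

i) Streams can be decoded by any subset of the receivers [9], [10], and it is not clear which subsets and power levels are needed. Moreover, the three signals $x_1$, $x_2$ and $x_1+x_2$ can be pairwise independent while any two determine the third. Independent shared streams cannot produce such a dependence.

ii) The converse in [4] establishes particular faces of a region already known in closed form. With three receivers there are seven parameters and no candidate list of faces. We therefore need a converse that extracts the parameters of a scheme from an arbitrary code.

## IV. Main Contributions and Results

### A. Key ingredients

*1) Floors.* In each slot, assign to Rx$k$ a *floor* $f_k\in[0,1]$. Whatever it receives with power $O(P^{f_k})$ is treated as noise. A beam of power $P^v$, with *level* $v\in(0,1]$, stays under this floor if it lies in

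$$
\mathcal B_k(v)=\begin{cases}\mathbb C^M,&v\le f_k,\\ \ker\hat H_k,&f_k<v\le f_k+\alpha_k,\\ \{0\},&v>f_k+\alpha_k.\end{cases} \tag{2}
$$

We say that Rx$k$ *listens* at level $v$ if $v>f_k$, and is *shielded* in the middle case of (2).

A space-time transmission is described by a probability distribution $\mu$ of $f=(f_1,\dots,f_K)$. The two kinds of slot in Section III are $f=(0,0)$ and $f=(1-\alpha_1,0)$.

An *expression* $E$ is formed from $\mathbb C^M,\mathcal B_1,\dots,\mathcal B_K$ by sums and intersections, level by level. An empty intersection is $\mathbb C^M$. Define

$$
c_k(E)=\mathbb E_{f\sim\mu}\int_{f_k}^1\dim\big(\hat H_kE(v)\big)\,dv. \tag{3}
$$

This is the number of DoF that Rx$k$ collects from beams in $E$. By general position, the integral does not depend on the estimates. It is continuous in $f$.

*2) Dependent streams.* For each nonempty $D\subseteq[K]$, a stream decoded by the receivers in $D$ is sent in

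$$E_D=\bigcap_{j\notin D}\mathcal B_j.$$

For three receivers, we add an *aligned stream*. It delivers a finite-field vector $m_k$ to Rx$k$, where $m_1+m_2+m_3=0$. Algebraic codes were used for other three-receiver BCs in [13]. For $K$ receivers, we instead make the streams dependent through Marton's binning [12].

*3) Layered alignment.* In the overloaded MISO BC, we apply the alignment pattern of [14] successively to several power layers. The required repetitions of the estimates come from matching slots, as in ergodic alignment [15].

### B. Main results on the DoF regions

**Proposition 1 (three receivers).** *Let $K=3$, with arbitrary $M$, $N_k$ and $\alpha_k$. A tuple $d\ge0$ lies in $\mathcal D$ if and only if there are a distribution $\mu$ and nonnegative numbers $a$ and $r_D$, $\emptyset\ne D\subseteq[3]$, such that, whenever $\{i,j,k\}=[3]$,*

$$
\begin{align}
r_k&\le c_k(\mathcal B_i\cap\mathcal B_j),\tag{4a}\\
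r_k+a&\le c_k\big((\mathcal B_k+\mathcal B_i)\cap(\mathcal B_k+\mathcal B_j)\big),\tag{4b}\\
r_k+a+r_{ki}&\le c_k(\mathcal B_j),\tag{4c}\\
r_k+a+r_{ki}+r_{kj}&\le c_k(\mathcal B_i+\mathcal B_j),\tag{4d}\\
r_k+a+r_{ki}+r_{kj}+r_{123}&\le c_k(\mathbb C^M),\tag{4e}
\end{align}
$$

*and, for every $S\subseteq[3]$,*

$$
d(S)\le\sum_{D\cap S\ne\emptyset}r_D+a\min\{|S|,2\}. \tag{5}
$$

The right sides of (4) are explicit. With $b_j=\dim\mathcal B_j(v)\in\{M,M-N_j,0\}$, their integrands are as follows.

| Constraint | Integrand in (3) |
|---|---|
| (4a), and (4b) when Rx$k$ is not shielded | $\min\{N_k,(b_i+b_j-M)^+\}$ |
| (4b) when Rx$k$ is shielded | $\min\{N_k,b_i\}+\min\{N_k,b_j\}-\min\{N_k,b_i+b_j\}$ |
| (4c) | $\min\{N_k,b_j\}$ |
| (4d) | $\min\{N_k,b_i+b_j\}$ |
| (4e) | $N_k$ |

The second row is the dimension of $\hat H_k\mathcal B_i\cap\hat H_k\mathcal B_j$.

Cut $[0,1]^3$ by the hyperplanes on which two of the numbers $0,1,f_j,f_j+\alpha_j$, $j\in[3]$, coincide. The integrals are affine in $f$ on each piece, so $\mu$ can be supported on the vertices of this subdivision. Hence $\mathcal D$ is a polytope, given by a linear program whose size is bounded independently of the parameters. Its section $d_3=0$ is the two-receiver region.

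For general $K$, let $\mathcal H$ be the closure of the set of nonnegative multiples of joint entropy functions of finitely valued random variables, on a given finite index set. It is a convex cone [17]. For $\psi\in\mathcal H$, we write $\psi(A|B)=\psi(A,B)-\psi(B)$.

**Proposition 2 ($K$ receivers).** *Suppose that $\sum_kN_k\le M$ or $\sum_k(M-N_k)\le M$. A tuple $d\ge0$ lies in $\mathcal D$ if and only if there are $\mu$ and $\psi\in\mathcal H$, on variables $U_D$ indexed by the nonempty $D\subseteq[K]$, such that*

$$
\psi\big((U_D)_{D\in\mathcal A}\,\big|\,(U_D)_{D\ni k,\,D\notin\mathcal A}\big)\le c_k\Big(\sum_{D\in\mathcal A}E_D\Big) \tag{6}
$$

*for every $k$ and every nonempty family $\mathcal A$ of sets containing $k$, and*

$$
d(S)\le\psi\big((U_D)_{D\cap S\ne\emptyset}\big)\quad\text{for every }S\subseteq[K]. \tag{7}
$$

This description is exact but implicit, like that of the network coding capacity region in [18]. For equal CSIT qualities, the sum DoF can be evaluated. Put $\beta=1-\alpha$ and $\kappa=\min\{\alpha,\beta\}$.

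**Proposition 3.** *Let $K\ge2$, $N_1\le\dots\le N_K$, $\sum_kN_k\le M$, and $\alpha_k=\alpha$ for all $k$. Then*

$$
\begin{aligned}
d_\Sigma=\alpha\sum_kN_k+\max_{q\in[0,1]^{K-1}}\ \min_{k_1<\dots<k_m=K}\Big\{&\beta N_{k_1}+\beta\sum_{i<m}q_{k_i}(N_{k_{i+1}}-N_{k_i})\\
&-\kappa\sum_{k\notin\{k_1,\dots,k_m\}}q_kN_k\Big\},
\end{aligned} \tag{8}
$$

*where the minimum is over sequences of any length $m\ge1$. Independent streams achieve this value.*

**Proposition 4 (overloaded MISO BC).** *Let $N_k=1$ and $\alpha_k=\alpha\in(0,1)$ for all $k$.*

*(a) If $M=2$ and $K=3$, then $d_\Sigma=1+\alpha+\kappa/3$.*

*(b) Let $K\ge M\ge2$ and $L=\lceil1/\alpha\rceil$. If the receivers' estimates are independent and have densities, then*

$$
\frac{1-(L-1)\alpha}{K^{1/(L-1)}}\ \le\ M-d_\Sigma\ \le\ \frac{M(M-1)(L-1)}{\lfloor(K/M)^{1/(L-1)}\rfloor}. \tag{9}
$$

Thus the value $1+(M-1)\alpha$, obtained by scheduling $M$ receivers, is already exceeded with three receivers. With many receivers, any positive CSIT quality gives nearly the perfect-CSIT sum DoF.

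*Remark.* The variable $a$ cannot be removed from Proposition 1. Take $M=2$, $N_k=1$ and CSIT qualities $(1,1,\frac12)$. The choice $f=(0,0,\frac12)$ and $r_1=r_2=a=\frac12$ gives $d=(1,\frac12,\frac12)$.

If $a=0$, then $d([3])$ is at most half the sum over $k$ of the right sides of (4a) and (4e). The resulting integrand is $2$ when exactly two receivers listen and both are shielded. Otherwise it is at most $3/2$. A sum DoF of $2$ therefore forces $f=(0,0,1)$ almost surely, and hence $d_3=0$.

### C. Discussion on the outer bound

**Proposition 5.** *Let $K$, $M$, $N_k$ and $\alpha_k$ be arbitrary, and fix a finite collection of expressions containing the $\mathcal B_k$. For every $d\in\mathcal D$ there are $\mu$ and $\psi\in\mathcal H$, on variables $\langle E\rangle$ indexed by these expressions, such that, with $V_k=\langle\mathcal B_k\rangle$,*

$$
\begin{align}
\psi(\langle E\rangle\,|\,V_k)&=0\quad\text{if }E\supseteq\mathcal B_k,\tag{10a}\\
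\psi(V_k\,|\,\langle E_1\rangle,\dots,\langle E_m\rangle)&\le c_k(E_1\cap\dots\cap E_m),\quad m\ge0,\tag{10b}\\
d(S)&\le\psi\big((V_k)_{k\in S}\big).\tag{10c}
\end{align}
$$

*Proof.* See Appendix B. ∎

The variable $\langle E\rangle$ is a quantization of the input that ignores the beams in $E$. Thus $V_k$ is the part of the input above the floor of Rx$k$. By the chain rule, a single $\mu$ satisfies

$$
\sum_{i=1}^md_{k_i}\le\sum_{i=1}^mc_{k_i}\Big(\bigcap_{l<i}\mathcal B_{k_l}\Big) \tag{11}
$$

for all sequences of distinct receivers.

The proof begins, as in [2], with the probability that two codewords have nearby images. Comparing the resulting kernel with cells of an optimized size is an idea from the dimension profiles of Falconer and Howroyd; see [16]. The new step is to choose the size separately for each codeword, receiver and slot, and to use it as the floor.

The converses of Propositions 1, 2 and 4 are deduced in Appendix C. Proposition 3 is proved in Appendix D.

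## V. Achievability Proof: Rate-Splitting Schemes

### A. An example with two antennas and three receivers

Let $M=2$, $N_k=1$ and $\alpha_k=\frac12$. Let $w_k$ be a unit vector in the current $\ker\hat H_k$, and let $w$ be a generic unit vector. We use three slots. In slot $k$, with $\{i,j,k\}=[3]$, send

$$
x(k)=P^{1/2}(w\,s_0+w_ks_k)+P^{1/4}(w_ju_{i,k}+w_iu_{j,k}),
$$

where every symbol carries $\frac12$ DoF.

In slot $k$, Rx$k$ receives $s_0$ with power of order $P$ and everything else with power $O(P^{1/2})$, so it decodes $s_0$. In each other slot $i$, it removes $s_0$, decodes $s_i$, and then decodes $u_{k,i}$. Ten symbols are delivered in three slots, which gives $5/3$ DoF instead of $3/2$. The repetition of $s_0$ plays the same role as in schemes for alternating CSIT [11].

### B. Unified framework

We may assume that (4), respectively (6), holds with positive slack. Indeed, for each $k$, devote a fraction $\epsilon$ of the slots to the floors $f_k=0$ and $f_j=1$, $j\ne k$, and multiply the rates and $\psi$ by $1-K\epsilon$. Every constraint then has slack at least $\epsilon$. By continuity, we may also take $\mu$ finitely supported with rational weights, and assign floors to slots periodically.

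*Beams.* The breakpoints of a slot are the positive numbers among $f_j$, $\min\{1,f_j+\alpha_j\}$ and $1$. Every expression is constant on each interval $(v',v]$ that they cut out of $(0,1]$. For each breakpoint $v$, stream $D$ uses an orthonormal basis of $E_D(v)$ as beams, with amplitude $P^{v/2}$.

*Symbols.* Take a prime $p\in[P,2P]$, and represent each stream index by a vector $m$ over $\mathbb F_p$. Each beam in each slot has its own independent, uniformly random linear forms $\ell,\ell'$. It carries

$$\xi(m)=\big(\ell(m)+\mathrm i\,\ell'(m)\big)/p,$$

with residues taken in $\{0,\dots,p-1\}$. For $m\ne m'$, the difference $\xi(m')-\xi(m)$ lies in $\mathbb Z[\mathrm i]/p$ and takes each value with probability at most $p^{-2}$. Hence

$$
\Pr\{\xi(m')-\xi(m)\text{ lies in a given disc of radius }\varrho\}\le C\varrho^2,\qquad\varrho\ge1/p. \tag{12}
$$

The total power is $O(P)$, which a constant scaling corrects. By (2), a stream with $k\notin D$ stays under the floor of Rx$k$.

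*The aligned stream, for $K=3$.* For each breakpoint $v$, take an orthonormal basis of

$$\{(w_1,w_2,w_3):\ w_k\in\mathcal B_k(v),\ w_1+w_2+w_3=0\}.$$

Each basis element has its own map $\xi$. With $\xi_k=\xi(m_k)$, it contributes

$$
P^{v/2}(w_2\xi_1-w_1\xi_2) \tag{13}
$$

to the input. Since $m_1+m_2+m_3=0$, the *carry* $e=\xi_1+\xi_2+\xi_3$ lies in $\{0,1,2\}+\mathrm i\{0,1,2\}$. The vector in parentheses equals

$$
w_2\xi_1\bmod\mathcal B_1(v),\qquad -w_1\xi_2\bmod\mathcal B_2(v),\qquad w_1(\xi_3-e)\bmod\mathcal B_3(v).
$$

Above its floor, Rx$k$ therefore sees only $m_k$, apart from the carries at Rx3. The beams on which it sees $m_k$ span $\mathcal B_i\cap(\mathcal B_j+\mathcal B_k)$, for one ordering $i,j$ of the other receivers. For $v>f_k$ we have $\hat H_k\mathcal B_k(v)=\{0\}$, and the modular law gives

$$
\mathcal B_k+\big(\mathcal B_i\cap(\mathcal B_j+\mathcal B_k)\big)=(\mathcal B_k+\mathcal B_i)\cap(\mathcal B_k+\mathcal B_j).
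$$

So $c_k$ of this span is the right side of (4b).

Each receiver decodes all its streams jointly, over a prescribed list of index tuples. For a set $\mathcal A$ of these streams, let $E_{\mathcal A}$ be the sum of the expressions spanned by their beams.

**Lemma 1.** *Fix $\epsilon>0$. Suppose that the transmitted tuple is listed and is independent of the linear forms. Suppose also that, for each nonempty $\mathcal A$, at most $P^{n(c_k(E_{\mathcal A})-\epsilon)}$ listed tuples differ from it exactly on $\mathcal A$. Then, for all large $P$, the error probability of Rx$k$, averaged over the forms, tends to zero as $n\to\infty$.*

*Proof.* See Appendix A. ∎

### C. Three receivers

Give stream $D$ the rate $r_D\log P$, give each $m_k$ the rate $a\log P$, and list all tuples. The hypothesis of Lemma 1 follows from the first applicable case below:

- (4e), if $\mathcal A$ contains stream $123$;
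- (4d), if it contains both streams that Rx$k$ shares with one other receiver;
- (4c), if it contains one of them;
- (4b), if it contains the aligned stream;
- (4a), otherwise.

Now order the receivers. Assign each stream $D$ to its first member. Let the vectors $m_k$ of the first two receivers carry independent messages, which determines the third vector. This achieves the corresponding greedy vertex of the polymatroid (5). Time-sharing among the orders and lowering rates gives all of (5). ∎

### D. $K$ receivers

Because of the slack, and at an arbitrarily small loss in $d$, we may take $\psi=\lambda H$ for finitely valued variables $U_D$. We may also take (7) to be strict whenever $d(S)>0$. Put $m=\lfloor\lambda n\log P\rfloor$, $R_k=d_k\log P$ and $T_k=(U_D)_{D\ni k}$.

Label every sequence $T_k^m$ independently with a uniformly random value of $W_k$. The encoder looks for a strongly typical tuple $(U_D^m)_D$ whose $K$ labels equal the messages. Let $X$ be the number of such tuples.

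The fraction of typical tuples that share $(T_k^m)_{k\in S}$ with a given one is at most $2^{-m(H((T_k)_{k\in S})-\delta)}$, where $\delta$ can be made arbitrarily small. Therefore

$$
\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\sum_{S\ne\emptyset}\big(2^{nR(S)}-1\big)\,2^{-m(H((T_k)_{k\in S})-\delta)}.
$$

This tends to zero by (7), so encoding succeeds with probability tending to one.

Stream $D$ carries $U_D^m$, and Rx$k$ lists the typical sequences $T_k^m$. The number of these that agree with the true one outside $\mathcal A$ is at most

$$2^{m\left(H((U_D)_{D\in\mathcal A}\,|\,(U_D)_{D\ni k,\,D\notin\mathcal A})+\delta\right)}.$$

By (6) and Lemma 1, Rx$k$ recovers $T_k^m$, and it then reads the label. This part of Proposition 2 holds for every antenna configuration. ∎

## VI. Achievability Proof: Overloaded MISO BC

### A. Two antennas and three receivers

Let $\mu$ be uniform on the permutations of $(0,0,1-\kappa)$. The right sides of (4a), (4c), (4d) and (4e) are

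$$\frac{2\alpha}3,\qquad\frac{1+\alpha}3,\qquad\frac23,\qquad\frac{2+\kappa}3.$$

Choose $a=0$, $r_k=2\alpha/3$, $r_{ij}=(1-\alpha)/3$ and $r_{123}=\kappa/3$. These four constraints hold with equality, and (4b) follows from (4a). The sum DoF is $1+\alpha+\kappa/3$. ∎

### B. Many receivers

*The pattern.* Put $Q=\lfloor(K/M)^{1/(L-1)}\rfloor$. Following [14], let $\mathcal T$ consist of the vectors in $\{0,\dots,M-1\}^Q$ with at most one zero coordinate. An element is *owned by $g$* if its coordinate $g$ is zero. The owned elements form a fraction

$$\gamma=\frac{Q}{Q+M-1}$$

of $\mathcal T$. A *$g$-line* consists of the $M$ elements obtained by fixing nonzero values in all coordinates other than $g$. Each line contains exactly one owned element, and that element lies on no other line.

A block consists of slots indexed by $\tau=(\tau_1,\dots,\tau_{L-1})\in\mathcal T^{L-1}$. We serve $MQ^{L-1}\le K$ receivers, giving each address $(g_1,\dots,g_{L-1})\in[Q]^{L-1}$ to $M$ of them.

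*Matching the estimates.* For each block and each receiver, draw in advance one independent *nominal estimate*, from that receiver's law, for each value of

$$(\tau_1(g_1),\dots,\tau_{L-1}(g_{L-1})).$$

At each position $\tau$, the tuple of nominal estimates has the same law as a tuple of actual estimates.

Partition the space of such tuples into countably many cells of diameter at most $P^{-1/2}$. Assign each arriving slot to an unused position, in any block, whose nominal tuple lies in the same cell. For fixed $P$, the law of large numbers shows that all but a vanishing fraction of the slots and blocks are matched. The unmatched ones cost no rate asymptotically. Each actual channel then differs from its nominal estimate by $O(P^{-\alpha/2})$ in root mean square.

*Transmission.* Layer $l\in[L]$ has power $P^{1-(l-1)/L}$.

For $l<L$, the layer is used in the slots whose components $\tau_1,\dots,\tau_{l-1}$ are owned, say by $g_1,\dots,g_{l-1}$. Fix all components except $\tau_l$. For each $g$-line in that component, repeat one new $M$-dimensional symbol over the line. This symbol is decoded by all receivers whose address begins with $(g_1,\dots,g_{l-1},g)$, and carries a message for one of them.

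Layer $L$ is used when all components are owned. It serves by ZF the $M$ receivers with the corresponding address. All streams use independent Gaussian codebooks across blocks.

*Decoding.* Consider a receiver with address $(g_1,\dots,g_{L-1})$, and let $l<L$. Suppose that it has removed layers $1,\dots,l-1$ from the slots whose first $l-1$ components are owned by $g_1,\dots,g_{l-1}$.

Along a $g$-line in component $l$ with $g\ne g_l$, its nominal estimate is constant. Subtracting the output at the owned slot of that line therefore cancels the line's symbol, up to power $O(P^{1-(l-1)/L-\alpha})$. Since $\alpha\ge1/L$, this residue and all the weaker layers have power $O(P^{1-l/L})$.

Along a $g_l$-line, its $M$ nominal estimates are independent draws, so they are almost surely linearly independent. The receiver thus has a nonsingular $M\times M$ channel with signal-to-noise ratio of order $P^{1/L}$. It decodes $M/L$ DoF per line.

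In the slots where $\tau_l$ is also owned by $g_l$, layer $l$ contains only symbols just decoded. The receiver removes them, which completes the induction. In layer $L$, the ZF residue has power $O(P^{1/L-\alpha})=O(1)$, so this layer delivers $M/L$ DoF per slot in which it is used.

Layer $l<L$ has as many lines as there are slots with $\tau_1,\dots,\tau_l$ owned. These slots form a fraction $\gamma^l$ of the block. Hence

$$
d_\Sigma\ge\frac ML\Big(\sum_{l=1}^{L-1}\gamma^l+\gamma^{L-1}\Big)\ge M\gamma^{L-1}\ge M-\frac{M(M-1)(L-1)}Q,
$$

which is the right inequality in (9). ∎

## VII. Conclusion

We have determined the DoF region of the three-receiver MIMO BC with imperfect CSIT for all antenna numbers and CSIT qualities. The outer bound behind this result holds for any number of receivers. It also gives an exact characterization when $M\ge\sum_kN_k$, and the order of the sum DoF loss in the overloaded MISO BC.

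An explicit region for all $K\ge4$ remains open. When $M\ge\sum_kN_k$, we do not know whether independent streams exhaust Proposition 2. Outside the regimes of that proposition, we have no exact general characterization. Section VI suggests that one would have to account for alignment across slots.

## Appendices

### A. Proof of Lemma 1

Fix Rx$k$, a set $\mathcal A$ and a slot. Scan the beams of $\mathcal A$ with level above $f_k$, in order of decreasing level. Keep a beam if its image under $\hat H_k$ is linearly independent of the images already kept. Call the kept beams $e_1,\dots,e_r$, with levels $v_1,\dots,v_r$. For each $v>f_k$, at least $\dim\hat H_kE_{\mathcal A}(v)$ of them have level at least $v$. Thus

$$
\sum_{i=1}^r(v_i-f_k)\ge\int_{f_k}^1\dim\hat H_kE_{\mathcal A}(v)\,dv. \tag{14}
$$

Call the slot *regular* if, for every $\mathcal A$ with $r\ge1$, the matrix $H_k[e_1\cdots e_r]$ has least singular value at least $1/\Lambda$. Given $\delta>0$, we can choose $\Lambda$ so that, for all large $P$, each slot is regular with probability at least $1-\delta/2$. For $\alpha_k>0$, this holds because $H_k\to\hat H_k$ in probability. For $\alpha_k=0$, it holds because $H_k$ has a density given the estimates, and its law does not depend on $P$.

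The decoder tests each listed tuple, together with each carry sequence if carries are present. It subtracts the corresponding signal. It accepts if the residual has norm at most $\Lambda P^{f_k(t)/2}$ in all but $\delta n$ slots. After enlarging $\Lambda$, with probability tending to one, the true tuple is accepted and at most $\delta n$ slots are irregular.

On this event, suppose that a tuple differing exactly on $\mathcal A$ is also accepted. The difference $\Delta(t)$ of the two hypothesized inputs then satisfies

$$
|H_k(t)\Delta(t)|\le2\Lambda P^{f_k(t)/2} \tag{15}
$$

in at least $(1-3\delta)n$ regular slots. There are at most $C^n$ choices for this set of slots and for the difference of the carries. Fix one such choice and the channels.

In a regular slot, condition on the forms of all beams that were not kept. Then (15) confines the symbol difference on $e_i$ to a disc of radius $CP^{(f_k-v_i)/2}$. By (12), this has probability at most $CP^{-\sum_i(v_i-f_k)}$.

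The forms are independent across slots. By (14), the false tuple is therefore accepted with probability at most

$$C^nP^{-n(c_k(E_{\mathcal A})-3\delta N_k)}.$$

Choose $3\delta N_k<\epsilon/2$ and then $P$ large. The union bound completes the proof. ∎

### B. Proof of Proposition 5

All entropies in this appendix are conditioned on the whole sequence of estimates.

#### 1) Uniform constants

For estimates in general position, the following quantities are finite:

- the norm of each $\hat H_k$, and the reciprocal of its least nonzero singular value;
- the constants in $\operatorname{dist}(\Delta,\bigcap_lA_l)\le C\sum_l\operatorname{dist}(\Delta,A_l)$, for the finitely many tuples of subspaces that we use.

Fix $\epsilon>0$, and a bound on these quantities that holds with probability at least $1-\epsilon$. Given the channels, the output in one slot carries at most

$$N_k\big[\log P+\log(1+\|H_k\|^2)+\log(1+P_t/P)\big]$$

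bits, where $P_t$ is the input power conditioned on the estimates. The slots that violate the bound thus carry at most $\epsilon nN_k\log P+O(n)$ bits.

Set the input to zero in those slots. Their channels are then irrelevant, so we may use a fixed admissible tuple of estimates there. For large $n$, Fano's inequality gives

$$
H(W_k)\le I(W_k;y_k^n\,|\,G_k^n)+n\eta. \tag{16}
$$

Here and below, $\eta$ denotes a quantity of the form $\epsilon M\log P+O(\log\log P)$. The constants may depend on $\epsilon$.

#### 2) Quantizing the input

A *profile* is a family of subspaces $E(v)=\operatorname{span}\{e_i:\lambda_i\ge v\}$, $v>0$, where $e_1,\dots,e_M$ is an orthonormal basis and $\lambda_i\in[0,1]$. In each slot, an expression is a profile once we set it to $\{0\}$ for $v>1$. Define

$$
\|\Delta\|_E=\sup_{v>0}P^{-v/2}\operatorname{dist}(\Delta,E(v)).
$$

This norm lies between $\max_iP^{-\lambda_i/2}|e_i^H\Delta|$ and $\sqrt M$ times that number.

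The map $x\mapsto(\lfloor P^{-\lambda_i/2}e_i^Hx\rfloor)_i$ partitions $\mathbb C^M$ into *cells*. Each has bounded $\|\cdot\|_E$-diameter and volume $P^{\int_0^1\dim E}$. Given a profile for each slot, let $\langle E\rangle$ be the sequence of cells containing $x(1),\dots,x(n)$.

If $E\subseteq E'$, then $\|\cdot\|_{E'}\le\|\cdot\|_E$. Comparing volumes shows that a set of bounded $\|\cdot\|_{E'}$-diameter meets $O(P^{\int(\dim E'-\dim E)})$ cells of $E$. Consequently, for profiles determined by a variable $Z$,

$$
H(\langle E\rangle\,|\,\langle E'\rangle,Z)\le\log P\ \mathbb E\sum_t\int_0^1(\dim E'-\dim E)\,dv+O(n)\quad\text{if }E\subseteq E'. \tag{17}
$$

If $E\supseteq\bigcap_{l=1}^mE_l$, then $\|\cdot\|_E\le C\sum_l\|\cdot\|_{E_l}$. The same count gives

$$
H(\langle E\rangle\,|\,\langle E_1\rangle,\dots,\langle E_m\rangle,Z)=O(n). \tag{18}
$$

Finally, the power constraint implies that $T=\langle\mathbb C^M\rangle=(\lfloor x(t)/\sqrt P\rfloor)_t$ has entropy $O(n)$.

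#### 3) Every code has floors

For a sequence $g\in[0,1]^n$, let $\mathcal B_k^g$ denote (2) with floor $g(t)$ in slot $t$. Write $|g|_1=\sum_tg(t)$.

**Lemma 2.** *There are sequences $f_1,\dots,f_K\in[0,1]^n$, determined by the messages and the estimates, with the following property. Put $Z=(T,f_1,\dots,f_K)$ and $V_k=\langle\mathcal B_k^{f_k}\rangle$. Then $H(Z)=O(n\log\log P)$, and every sequence $g\ge f_k$ determined by $Z$ and the estimates satisfies*

$$
H(W_k,V_k\,|\,\langle\mathcal B_k^g\rangle,Z)\le N_k\log P\ \mathbb E\big(|g|_1-|f_k|_1\big)+n\eta. \tag{19}
$$

*Proof.* Put $J=\lceil\log P\rceil$ and $\mathcal F=\{0,1/J,\dots,1\}^n$. We will choose $f_k\in\mathcal F$, which gives the bound on $H(Z)$. We omit the index $k$ from the channel, the output and the message.

**Step 1: Two inputs.** For $\Delta\ne0$, put $\sigma=P^{-\alpha/2}|\Delta|$ and $\rho(\Delta)=|\hat H\Delta|+\sigma$.

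For a unit vector $e$, the density of $Ge$ at $w$ is at most $C(1+|w|)^{-2N}$. This follows by rotating the columns of $G$ and integrating out all but the first. Hence the density of $H\Delta$ at $w$ is at most $C(\sigma+|w-\hat H\Delta|)^{-2N}$, which is at most $C\rho^{-2N}$ for $|w|\le\rho/2$. Splitting the expectation at this radius gives

$$
\mathbb E\,e^{-|H\Delta|^2/2}\le C\max\{1,\rho(\Delta)\}^{-2N}. \tag{20}
$$

This also holds for $\Delta=0$, with $\rho(0)=0$.

If $|\Delta|\le\sqrt{2MP}$, some $u\in\{0,1/J,\dots,1\}$ has $P^{u/2}$ within a constant factor of $\max\{1,\rho(\Delta)\}$. For this $u$, the right side of (20) is at most $CP^{-Nu}$. Moreover,

$$
\operatorname{dist}(\Delta,\ker\hat H)\le CP^{u/2},\qquad|\Delta|\le CP^{\min\{1,u+\alpha\}/2},
$$

so that $\|\Delta\|_{\mathcal B^u}\le C_0$ for a constant $C_0$.

**Step 2: A lower bound on the output entropy given the message.** Let $\nu$ be the conditional law of the codeword given $(W,T)$. Any two of its codewords differ by at most $\sqrt{2MP}$ in each slot. For $u\in\mathcal F$, let $Q_u(x)$ be the product of the cells of $\mathcal B^u$ that contains $x=x^n$, and let

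$$
B_u(x)=\{x':\|x(t)-x'(t)\|_{\mathcal B^{u(t)}}\le C_0\text{ for all }t\}.
$$

Call two product cells adjacent if they contain points $x,x'$ with $x'\in B_u(x)$. This relation is symmetric, and each cell is adjacent to at most $C^n$ cells. Hence

$$
\mathbb E_\nu\frac{\nu(B_u(x))}{\nu(Q_u(x))}\le\sum_Q\ \sum_{Q'\text{ adjacent to }Q}\nu(Q')\le C^n. \tag{21}
$$

The conditional output density is

$$p(y^n|W,T,G^n)=\sum_{x'}\nu(x')\prod_t\pi^{-N}e^{-|y(t)-H(t)x'(t)|^2}.$$

Evaluate it at the output produced by $x$, and average over the noise and the errors. We have $\mathbb E_z\,\pi^{-N}e^{-|w+z|^2}=(2\pi)^{-N}e^{-|w|^2/2}$. Step 1 and independence across slots then give

$$
\mathbb E[p\,|\,W,x]\le C^n\sum_{u\in\mathcal F}P^{-N|u|_1}\nu(B_u(x)).
$$

Define $f_k$ as a maximizer over $u\in\mathcal F$ of $P^{-N|u|_1}\nu(Q_u(x))$. Then

$$
\mathbb E[p\,|\,W,x]\le C^nP^{-N|f_k|_1}\,\nu(Q_{f_k}(x))\sum_{u\in\mathcal F}\frac{\nu(B_u(x))}{\nu(Q_u(x))}.
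$$

By (21), the last sum has mean at most $(C(J+1))^n$. For fixed $(W,T,f_k)$, the masses $\nu(Q)$ form a probability distribution on the possible values of $V_k$. Gibbs' inequality therefore gives

$$\mathbb E[-\log\nu(Q_{f_k}(x))]\ge H(V_k|W,T,f_k)\ge H(V_k|W,Z).$$

Applying Jensen's inequality to $p$ and to the last sum, we obtain

$$
\begin{aligned}
h(y^n|W,G^n)&\ge h(y^n|W,T,G^n)\\
&\ge H(V_k|W,Z)+N\log P\ \mathbb E|f_k|_1-O(n\log\log P).
\end{aligned} \tag{22}
$$

**Step 3: An upper bound on the output entropy.** Given $Z$ and $\langle\mathcal B^g\rangle$, each $x(t)$ is known up to a vector $\Delta$ with $\|\Delta\|_{\mathcal B^{g(t)}}\le C$. Such a vector satisfies $|H\Delta|\le C(1+\|G\|)P^{g(t)/2}$. The Gaussian maximum-entropy bound yields

$$
h(y^n|G^n)\le H(Z)+H(\langle\mathcal B^g\rangle|Z)+N\log P\ \mathbb E|g|_1+O(n). \tag{23}
$$

Combining (16), (22) and (23),

$$
\begin{aligned}
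H(W,V_k|Z)&\le H(W)+H(V_k|W,Z)\\
&\le H(\langle\mathcal B^g\rangle|Z)+N\log P\ \mathbb E(|g|_1-|f_k|_1)+n\eta.
\end{aligned}
$$

Since $g\ge f_k$, we have $\mathcal B^g\supseteq\mathcal B^{f_k}$. By (18), $H(\langle\mathcal B^g\rangle|V_k,Z)=O(n)$. The chain rule now gives (19). ∎

If a receiver has more than $M$ antennas, (20) remains true with the weaker exponent $-2M$. Inequality (23) also holds with $N=M$, because $H\Delta$ lies in a subspace of dimension at most $M$ that is known given $G$. This justifies the convention of Section II.

#### 4) Counting dimensions

Evaluate an expression $E$ at the floors of Lemma 2. In each slot, $\dim\hat H_kE(v)$ is nonincreasing in $v$. Let $g$ be the largest level in $(f_k,1]$ at which it equals $N_k$, and let $g=f_k$ if there is none. We claim that

$$
\dim E(v)-\dim\big(E(v)\cap\mathcal B_k^g(v)\big)=\begin{cases}0,&v\le g,\\ \dim\hat H_kE(v),&v>g.\end{cases} \tag{24}
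$$

For $v\le g+\alpha_k$, this follows from (2). For $v>g+\alpha_k$, we have $\mathcal B_k^{f_k}(v)=\{0\}$, so $E(v)$ is formed only from the other receivers' kernels. General position then gives $\dim\hat H_kE(v)=\min\{N_k,\dim E(v)\}$. This is less than $N_k$ by the choice of $g$, so it equals $\dim E(v)$. This proves (24).

Apply (17) to $E\cap\mathcal B_k^g\subseteq E$, and (18) to $\mathcal B_k^g\supseteq E\cap\mathcal B_k^g$. By (24),

$$
H(\langle\mathcal B_k^g\rangle\,|\,\langle E\rangle,Z)\le\log P\ \mathbb E\sum_t\int_{g(t)}^1\dim\hat H_kE(v)\,dv+O(n).
$$

Let $\mu$ be the law of $(f_1(t),\dots,f_K(t))$ at a uniformly random slot. Adding (19), we get

$$
H(V_k\,|\,\langle E\rangle,Z)\le n\,c_k(E)\log P+n\eta. \tag{25}
$$

Taking $g=f_k$ in (19) gives $H(W_k|V_k,Z)\le n\eta$. Since the messages are independent,

$$
nR(S)\le H((V_k)_{k\in S}|Z)+H(Z)+Kn\eta. \tag{26}
$$

The functions $H(\cdot|Z)/(n\log P)$ on the variables $\langle E\rangle$ belong to $\mathcal H$, by convexity. They are bounded, by (17) with $E'=\mathbb C^M$. Let $P\to\infty$ and then $\epsilon\to0$, along subsequences on which these functions converge and $\mu$ converges weakly.

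In the limit, (18) gives (10a), and (26) gives (10c). Inequality (25) with $E=\bigcap_lE_l$, together with (18), gives (10b). The case $m=0$ uses the fact that $\langle\mathbb C^M\rangle$ is part of $Z$. ∎

### C. Converses of Propositions 1, 2 and 4

Take $\mu$ and $\psi$ from Proposition 5, and put $U_D=\langle\sum_{j\in D}\mathcal B_j\rangle$. Then $U_{\{k\}}=V_k$. By (10a), $\psi(U_D|V_k)=0$ for each $k\in D$.

#### 1) Three receivers

Let $I$ denote mutual information computed from $\psi$. Put $I_{ij}=I(V_i;V_j)$ and

$$I_0=I_{ki}+I_{kj}-I(V_k;V_i,V_j)=I_{ij}-I(V_i;V_j|V_k),$$

which is symmetric in the three receivers. Define

$$
\zeta=\max\{I_0,\ I(V_1;U_{23}),\ I(V_2;U_{13}),\ I(V_3;U_{12})\}.
$$

We claim that, whenever $\{i,j,k\}=[3]$,

$$
\zeta\le I_{ij},\qquad\zeta+\psi(U_{ki},U_{kj})\le I_{ki}+I_{kj}. \tag{27}
$$

For the first inequality, clearly $I_0\le I_{ij}$. Also, $I(V_k;U_{ij})$ is at most $I_{ki}$ and $I_{kj}$ by data processing, and is at most $\psi(U_{ij})\le I_{ij}$.

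For the second, we check each term of the maximum.

- For $I_0$, the inequality reads $\psi(U_{ki},U_{kj})\le I(V_k;V_i,V_j)$. It holds because this pair is determined both by $V_k$ and by $(V_i,V_j)$.
- For $I(V_i;U_{kj})$, add $I_{kj}\ge\psi(U_{kj})$ to
$$I_{ki}\ge I(V_i;U_{kj},U_{ki})=I(V_i;U_{kj})+\psi(U_{ki}|U_{kj}).$$
The term $I(V_j;U_{ki})$ is symmetric.
- For $s=I(V_k;U_{ij})$, we have
$$I_{ki}\ge I(V_k;U_{ij},U_{ki})=s+\psi(U_{ki}|U_{ij}),$$
and likewise for $I_{kj}$. Add these two inequalities and use
$$\psi(U_{ki},U_{kj})\le s+\psi(U_{ki}|U_{ij})+\psi(U_{kj}|U_{ij}).$$

We now use the standard decomposition of a three-variable entropy function [17], with its free parameter set to $\zeta$:

$$
r_k=\psi(V_k|V_i,V_j),\qquad r_{ij}=I_{ij}-\zeta,\qquad r_{123}=\zeta,\qquad a=\zeta-I_0.
$$

These numbers are nonnegative. Substitution shows that the right side of (5) equals $\psi((V_k)_{k\in S})$, so (10c) gives (5).

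The left sides of (4a), (4c) and (4e) equal $\psi(V_k|V_i,V_j)$, $\psi(V_k|V_j)$ and $\psi(V_k)$. The left side of (4d) is

$$\psi(V_k)-\zeta\le\psi(V_k|U_{ij}).$$

By (27), the left side of (4b) is

$$\psi(V_k)-I_{ki}-I_{kj}+\zeta\le\psi(V_k|U_{ki},U_{kj}).$$

All five constraints now follow from (10b). ∎

#### 2) $K$ receivers

Inequality (7) follows from (10c). By (10a) and (10b), the left side of (6) is at most $c_k(F)$, where

$$F=\bigcap_{D\ni k,\,D\notin\mathcal A}\ \sum_{j\in D}\mathcal B_j.$$

Under either hypothesis of Proposition 2, $\mathbb C^M$ has a basis in which every $\ker\hat H_j$ is a coordinate subspace. If $\sum_kN_k\le M$, extend the rows of the estimates to a basis and take its dual. If $\sum_k(M-N_k)\le M$, the kernels are linearly independent. In both cases, $F(v)$ is spanned by basis vectors.

Let $v>f_k$, and let $e\in F(v)$ be a basis vector with $\hat H_ke\ne0$. The set $D=\{j:e\notin\mathcal B_j(v)\}$ contains $k$. Since $e\notin\sum_{j\in D}\mathcal B_j(v)$, the definition of $F$ forces $D\in\mathcal A$. Moreover, $e\in E_D(v)$. Therefore

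$$\hat H_kF(v)\subseteq\hat H_k\sum_{D\in\mathcal A}E_D(v),$$

which proves (6). ∎

#### 3) Overloaded MISO BC

Average (11) over all orders of the $K$ receivers. For fixed floors, let $\phi(v)$ be the averaged sum of the integrands at level $v$. Thus $d([K])\le\mathbb E_\mu\int_0^1\phi(v)\,dv$. Let $\omega(v)=|\{k:f_k<v\}|$ be the number of listeners. Exactly $\omega(v-\alpha)$ of them are not shielded.

For any order, each nonzero integrand equals one and lowers the dimension of the running intersection. Their sum is therefore at most $\min\{M,\omega(v)\}$. It equals one if the first listener is not shielded. Hence, if $\omega(v)>0$,

$$
\phi(v)\le M-(M-1)\frac{\omega(v-\alpha)}{\omega(v)}. \tag{28}
$$

For part (a), sort the floors as $f_1\le f_2\le f_3$, and let $\chi_k(v)$ indicate that Rx$k$ is shielded. If $\omega\le1$, then $\phi\le1$. Otherwise (28) gives $\phi\le1+(\chi_1+\chi_2+\chi_3)/\omega$. Since $\chi_3=1$ implies $\omega=3$,

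$$
\phi\le1+\frac{\chi_1+\chi_2}2+\frac{\chi_3}3\qquad\text{and}\qquad\phi\le\frac{4+\chi_1+\chi_2}3.
$$

Each $\chi_k$ has integral at most $\alpha$. Thus

$$d_\Sigma\le\min\Big\{1+\frac{4\alpha}3,\ \frac{4+2\alpha}3\Big\}=1+\alpha+\frac\kappa3.$$

For part (b), put $\delta=1-(L-1)\alpha\in(0,\alpha]$. For $v\in(0,\delta]$, consider the levels $v+i\alpha$ with $0\le i<L$. They lie in $(0,1]$, and different values of $v$ give disjoint sets.

If $\omega(v)=0$, then $M-\phi(v)=M$. Otherwise, the $L-1$ ratios $\omega(v+(i-1)\alpha)/\omega(v+i\alpha)$ have product at least $1/K$. One of them is then at least $K^{-1/(L-1)}$, and (28) applies at that level. In both cases,

$$\sum_{i=0}^{L-1}\big(M-\phi(v+i\alpha)\big)\ge K^{-1/(L-1)}.$$

Since $\phi\le M$ everywhere, integrating over $v\in(0,\delta]$ gives the left inequality in (9). ∎

### D. Solving the optimization in Proposition 3

When $\sum_kN_k\le M$, general position gives, for $k\notin S$,

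$$
c_k\Big(\bigcap_{j\in S}\mathcal B_j\Big)=N_k\,\mathbb E\Big(\min\big\{1,\ \alpha+\min_{j\in S}f_j\big\}-f_k\Big)^+. \tag{29}
$$

#### 1) Converse

For an order $\pi$ of $[K]$, write the right side of (11) as $\mathbb E\,\Phi_\pi(f)$, using (29). Lowering floors that exceed $\beta$ to $\beta$ does not decrease $\Phi_\pi$.

On each part of $[0,\beta]^K$ where the coordinates have a fixed weak order, $\Phi_\pi$ is convex. Replace $f_k$ by $\beta\,\mathbf 1\{f_k>\beta\theta\}$, with a single $\theta$ uniform on $[0,1]$. This preserves the mean and the weak order. By Jensen's inequality, we may therefore assume $f\in\{0,\beta\}^K$, simultaneously for all $\pi$.

Call Rx$k$ *active* if $f_k=0$. If no receiver is active, then $\Phi_\pi=\alpha\sum_kN_k$. If $j$ is the first active receiver in $\pi$, then

$$
\Phi_\pi=\alpha\sum_kN_k+\beta N_j-\kappa\sum_{k\text{ inactive, after }j}N_k. \tag{30}
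$$

We use only the orders that begin with a sequence $k_1<\dots<k_m=K$ and list the remaining receivers by decreasing index. Activate every receiver whose index exceeds the largest active index, or all receivers if none is active. This decreases $\Phi_\pi$ for none of these orders:

- If some $k_i$ was active, the first active receiver is unchanged, and the last sum in (30) can only shrink.
- If only other receivers were active, the new first active receiver has at least as many antennas, and the last sum is unchanged.
- If none was active, $\Phi_\pi$ increases by $\beta N_{k_1}$.

So we may assume that Rx$K$ is always active. Then $j$ is one of the $k_i$, and

$$N_j\le N_{k_1}+\sum_{i<m}\mathbf 1\{k_i\text{ inactive}\}(N_{k_{i+1}}-N_{k_i}).$$

Every receiver outside the sequence comes after $j$. Take expectations in (30), with $q_k=\Pr\{k\text{ inactive}\}$. This gives the upper bound in (8).

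#### 2) Achievability

Fix $q$, and put $q_K=0$ and $q_0=1$. With $\theta$ uniform on $[0,1]$, set $f_k=\beta$ if $\theta<q_k$, and $f_k=0$ otherwise. Let $\prec$ order $\{0,\dots,K\}$ by decreasing $q_k$, with ties broken by increasing index. For $i\prec k$, introduce an arc of length

$$
\ell(i,k)=N_k\big(\beta(q_i-q_k)+\kappa q_k\big).
$$

Let $\delta_k$ be the shortest distance from $0$ to $k$, and put $s_k=\min_{j\succeq k}\delta_j$. Then $s_0=0$, $s_K=\delta_K$, and $s$ is nondecreasing along $\prec$. Also,

$$
s_k-s_i\le\ell(i,k)\quad\text{for }i\prec k. \tag{31}
$$

Indeed, let $s_i=\delta_j$ with $j\succeq i$. If $j\succeq k$, then $s_k\le s_i$. Otherwise $s_k\le\delta_j+\ell(j,k)\le s_i+\ell(i,k)$.

We use independent streams. Rx$k$ has a private stream of $N_k(\alpha-\kappa q_k)$ DoF. For each $j$ with immediate predecessor $i$, the set $D_j=\{k:k\succeq j\}$ has a stream of $s_j-s_i$ DoF. The stream for $D_K$ is merged with the private stream of Rx$K$.

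By (29), the private rate alone satisfies (6). Next, suppose that $D_j$ is the largest of the nested sets in a family $\mathcal A$ decoded by Rx$k$. By (31) and (29), the total DoF of $\mathcal A$ is at most

$$
N_k(\alpha-\kappa q_k)+s_k-s_i\le N_k\big(\alpha+\beta(q_i-q_k)\big)=c_k(E_{D_j}).
$$

So (6) holds, and the sum DoF $\sum_kN_k(\alpha-\kappa q_k)+\delta_K$ is achievable.

Take a shortest path $0,k_1,\dots,k_m=K$. If $k_i>k_{i+1}$, then $N_{k_i}\ge N_{k_{i+1}}$, and deleting $k_i$ does not lengthen the path. We may therefore assume $k_1<\dots<k_m$. Summation by parts gives

$$
\delta_K=\beta N_{k_1}+\beta\sum_{i<m}q_{k_i}(N_{k_{i+1}}-N_{k_i})+\kappa\sum_{i}q_{k_i}N_{k_i}.
$$

The achieved sum DoF is thus at least $\alpha\sum_kN_k$ plus the minimum in (8). Maximizing over $q$ completes the proof. ∎
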